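# Rare Barriers and the Creep Law of One-Dimensional Charge Density Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the creep velocity $v$ of an arbitrarily long, weakly pinned one-dimensional charge density wave at low temperature $T$ and small field $E$. Starting from the Langevin equation, we prove upper and lower bounds on $\ln(E/v)$ that agree up to absolute constants. The activation energy is not the collective pinning energy $T^*$. It grows as $T^*(\ln 1/E)^{1/3}$ when the field is lowered, until an Ohmic regime is reached. There the logarithm of the resistivity is of order $(T^*/T)^{3/2}$, crossing over to an Arrhenius law with a barrier much larger than $T^*$ at the lowest temperatures.

## I. INTRODUCTION

Pinned periodic structures such as charge density waves (CDWs) and vortex lattices move below their depinning threshold by thermal activation. Above two dimensions, scaling theory gives barriers that diverge as a power of the inverse driving force [1]. In one dimension typical barriers do not grow with length, and this theory does not apply.

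Glatz, Kumar and Li [2] argued that the one-dimensional motion is governed by the pinning energy $T^*$ of a Fukuyama–Lee domain [3] of length $L_c$. They proposed the Kim–Anderson law

$$v\approx \frac{T}{L_c}\,e^{-c_BT^*/T}\sinh\frac{c_EEL_c}{T}\tag{1.1}$$

and supported it by simulations with $L_c$ equal to the lattice spacing.

Mirlin, Polyakov and Vinokur [4] later noted that the barriers act as resistors in series. Taking their statistics to be Gaussian, they estimated the logarithm of the resistivity as $(T^*/T)^2$. They also stated that a barrier which diverges at small drive is absent in one dimension. The importance of rare barriers is well known for a single particle [5] and for chains of strong impurities [6]. Quantum creep was studied in Ref. [7], and bounds on the linear mobility of a Frenkel–Kontorova chain were derived in Ref. [8]. We know of no controlled derivation of the classical creep law of a long, weakly pinned CDW.

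In this paper we prove that, in units of the impurity spacing,

$$\ln\frac Ev\asymp\frac BT,\qquad B=T^*\min\Big\{\Big(\frac{T^*}{T}\Big)^{1/2},\ \Big(\ln\frac1E\Big)^{1/3},\ L_c^{1/4}\Big\}.\tag{1.2}$$

Here $\asymp$ means equality up to absolute constant factors. The precise statement is in Sec. III. The length of the chain is sent to infinity at fixed $E$, so no linear-response assumption is made. For weak pinning, Eq. (1.2) rules out Eq. (1.1) and replaces the exponent 2 of Ref. [4] by 3/2.

The proof rests on the pointwise positivity of the stationary probability current, which we deduce from Middleton's no-passing rule [9]. We also adapt two standard devices: Agmon's weighted estimates and the moving-particle argument of hydrodynamic limits [10].

## II. MODEL AND PHASE FLUCTUATIONS IN THE STEADY STATE

### A. Model

We use the discrete random-field XY model of Ref. [2] on a ring of $N$ sites, keeping the pinning strength $h$ as a parameter:

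$$H=\sum_x\Big[\tfrac12\eta_x^2-h\cos(\varphi_x-\alpha_x)\Big],\qquad \eta_x=\varphi_{x+1}-\varphi_x .\tag{2.1}$$

The phases $\alpha_1,\alpha_2,\dots$ are independent and uniform. With $\tilde H=H-E\sum_x\varphi_x$ and $E>0$, the equation of motion is

$$d\varphi_x=-\partial_x\tilde H\,dt+\sqrt{2T}\,dW_x ,\tag{2.2}$$

where $\partial_x=\partial/\partial\varphi_x$ and the $W_x$ are independent Brownian motions. The pinning scales are $L_c=h^{-2/3}$ and $T^*=1/L_c$. Weak pinning means $L_c\gg1$.

For fixed disorder, (2.2) is ergodic on $\Omega=\mathbb R^N/2\pi\mathbb Z(1,\dots,1)$. Its drift is linear plus bounded. Hence the stationary density $p$ is smooth and positive, with finite moments and finite Fisher information [11]. The velocity is $v=\lim_{t\to\infty}\varphi_x(t)/t$.

We write $\langle\cdot\rangle$ and $P$ for averages and probabilities under $p$, and $\mathbb P$ for disorder probabilities. Square brackets $[\cdot]$ around a local quantity denote its average over the $N$ positions on the ring. The letters $c,C$ denote positive absolute constants.

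### B. Positivity of the current

On $\mathbb R^N$ define

$$u=p\,e^{\tilde H/T},\qquad j=-T\nabla\ln u=-\nabla\tilde H-T\nabla\ln p,\qquad e_x=\langle j_x^2\rangle .$$

Thus $pj$ is the probability current and $e_x$ is the local dissipation. For a fixed vector $\psi$ put

$$\Delta_\psi=\tilde H(\varphi+\psi)-\tilde H(\varphi),\qquad D_\psi=T\ln\frac{u(\varphi)}{u(\varphi+\psi)} .$$

Then

$$p(\varphi+\psi)/p(\varphi)=e^{-(\Delta_\psi+D_\psi)/T},\tag{2.3}$$

and this ratio has mean one.

**Lemma 1.**

(a) For locally Lipschitz $G$ on $\Omega$ with polynomially bounded gradient, $\langle j\cdot\nabla G\rangle=0$. Moreover $\langle j_x\rangle=v$, $[e_x]=Ev$ and $0<v\le E$.

(b) $j_x\ge0$ everywhere, for every $x$.

(c) If $\psi\le0$, then $\langle e^{-\Delta_\psi/T}\rangle\le1$.

*Proof.* (a) The first identity is stationarity. Applied to $\varphi_x-\varphi_y$, it shows that $\langle j_x\rangle=-\langle\partial_x\tilde H\rangle$ is independent of $x$, and this is the velocity. Applied to $H+T\ln p$ by approximation, it gives $\sum_xe_x=NEv$. Since $u$ is not constant, $v>0$. Also $v^2\le[e_x]=Ev$.

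(b) Start the process from the periodic density $p_0\propto e^{-H/T}$. On $\mathbb R^N$, Eq. (2.2) obeys detailed balance with respect to $e^{-\tilde H/T}$. Therefore $p_te^{\tilde H/T}$ at the point $\varphi$ is proportional to the expectation of $\exp(-E\sum_x\varphi_x(t)/T)$ for the process started at $\varphi$. Ordered initial conditions driven by the same noise stay ordered [9]. So this expectation is non-increasing in every coordinate. Letting $t\to\infty$ shows the same for $u$.

(c) By (b), $D_\psi\le0$. Now average (2.3). ∎

For $x<y$ let $J_{xy}=\eta_y-\eta_x+E(y-x)$, and let $D_{xy}$ be $D_\psi$ for $\psi=2\pi\mathbf 1_{(x,y]}$. The shifts $\pm\psi$ leave the pinning energy unchanged, and $\Delta_{\pm\psi}=4\pi^2\mp2\pi J_{xy}$. Hence

$$\langle e^{-2\pi J_{xy}/T}\rangle\le e^{4\pi^2/T},\qquad \langle e^{(2\pi J_{xy}-D_{xy})/T}\rangle=e^{4\pi^2/T}.\tag{2.4}$$

### C. Pinning energy of a window

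A *window* is a set $I=(a,a+w]$ of $w$ sites. Its mean strain is $\sigma_I=(\varphi_{a+w}-\varphi_a)/w$, and its chord is $\varphi^I_x=\varphi_a+\sigma_I(x-a)$. The *ramp* $\rho_I$ equals $0$ to the left of $I$, $(x-a)/w$ on $I$, and $1$ to the right. Only differences of ramps will be used, and these are well defined on the ring. We write $e_I=\sum_{x\in I}e_x$.

Let $\xi_x=he^{-i\alpha_x}$. With maxima taken over subintervals $I'\subset I$, define

$$S_I=\max\Big|\sum_{I'}\xi_xe^{i\varphi_x}\Big|,\qquad S_I'=\max\Big|\sum_{I'}\xi_x\big(e^{i\varphi_x}-e^{i\varphi^I_x}\big)\Big|,\qquad b_I=\sup_\sigma\max\Big|\sum_{I'}\xi_xe^{i\sigma x}\Big| .$$

Then $S_I\le b_I+S_I'$, and $b_I$ depends only on the disorder. Summation by parts gives

$$\Big|\sum_{I'}\xi_xe^{i\varphi_x}(e^{i\psi_x}-1)\Big|\le S_I\,\big(\max\nolimits_I|\psi|+\mathrm{TV}_I\,\psi\big),\tag{2.5}$$

where TV is the total variation.

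Restricting $\sigma$ to a grid of mesh $w^{-2}$ changes $b_I$ by at most $h$. Hoeffding's inequality and a union bound then give

$$\mathbb P(b_I>b)\le Cw^4e^{-cb^2/(h^2w)},\qquad b_I\le hw .\tag{2.6}$$

The next lemma shows that thermal roughness changes the pinning energy little, even in the driven state.

**Lemma 2.** There are constants $c_0\le1\le C_0$ with the following property. If $wT\le1$, $\max(b_I,Ew)\le b\le c_0/w$ and $z\ge C_0(\sqrt{wT}+wb)$, then

$$P(S_I'>C_0bz)\le e^{-z^2/(100wT)}+13w^3e_I/z^2 .\tag{2.7}$$

*Proof.* Set $a=0$ and condition on all phases except $\varphi_1,\dots,\varphi_{w-1}$. Write $\varphi=\varphi^I+q$ on $I$, with $q_0=q_w=0$. Let $\|q\|^2=\sum(q_{x+1}-q_x)^2$, let $\|\cdot\|_*$ be the dual norm, and let $\gamma\propto e^{-\|q\|^2/2T}$ be the Gaussian bridge. Summation by parts gives

$$\|F\|_*\le\sqrt w\max_k\Big|\sum_{x\le k}F_x\Big|\le w\Big(\sum_xF_x^2\Big)^{1/2}.$$

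*Step 1: the free bridge.* Under $\gamma$ we have $q_x=g_x-xg_w/w$, where $g$ is a Gaussian walk with step variance $T$. The partial sums $A_k=\sum_{x\le k}\xi_xe^{i\varphi_x^I}$ are bounded by $b$, and

$$\sum_{x\le k}\xi_xe^{i\varphi^I_x}(e^{ig_x}-1)=A_k(e^{ig_k}-1)-\sum_{x\le k}A_{x-1}(e^{ig_x}-e^{ig_{x-1}}).$$

Each increment of $e^{ig_x}$ is a martingale difference of variance at most $T$, plus a drift of modulus at most $T/2$. By Doob's inequality, the maximum of this expression over $k$ has $L^2$ norm at most $Cb\sqrt{wT}$. The correction $-xg_w/w$ is handled by (2.5) and Cauchy–Schwarz. Thus $\int S_I'\,d\gamma\le Cb\sqrt{wT}$.

It follows that a set $\mathcal G=\{S_I'\le Cb\sqrt{wT}\}$ has $\gamma(\mathcal G)\ge\frac12$. Let $d$ be the $\|\cdot\|$-distance of $q$ from $\mathcal G$. By (2.5), for every $q$,

$$S_I'\le Cb\sqrt w\,(\sqrt T+d).\tag{2.8}$$

The non-elastic force $F_x=E-\mathrm{Im}(\xi_xe^{i\varphi_x})$ therefore satisfies

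$$\|F\|_*\le C\sqrt w\,b+Cc_0d .$$

*Step 2: the driven state.* We use two Gaussian inequalities:

- the logarithmic Sobolev inequality $\mathrm{Ent}_\gamma(G^2)\le2T\int\|\nabla G\|_*^2\,d\gamma$ [12];
- the concentration inequality $\int e^{d^2/4T}d\gamma\le1/\gamma(\mathcal G)$ [13].

Combined with the entropy inequality, they yield

$$\int d^2G^2\,d\gamma\le8T^2\int\|\nabla G\|_*^2\,d\gamma+3T\int G^2\,d\gamma .$$

Let $f^2$ be the conditional density of $q$ relative to $\gamma$, so that $2T\nabla f=(F-j)f$. Put $\lambda=z/\sqrt w$ and take $G=f\chi$ with $\chi=\exp\{-\lambda(\lambda-d)_+/100T\}$. Averaging over the conditioning gives

$$\langle d^2\chi^2\rangle\le6\langle\chi^2\|F\|_*^2\rangle+6w^2e_I+(0.0024\lambda^2+3T)\langle\chi^2\rangle .$$

For $c_0$ small and $C_0$ large this implies

$$\big\langle(d^2/2-\lambda^2/100)\chi^2\big\rangle\le6w^2e_I .$$

The integrand is negative only for $d<\lambda/7$, where $\chi^2\le e^{-\lambda^2/100T}$. For $d\ge\lambda$ it is at least $0.49\lambda^2$. Hence $P(d\ge\lambda)\le e^{-\lambda^2/100T}+13w^2e_I/\lambda^2$, and (2.8) finishes the proof. ∎

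Call $I$ *soft* if $wb_I\le c_0$. By (2.6),

$$\mathbb P(I\text{ is not soft})\le Cw^4e^{-c/(h^2w^3)},\tag{2.9}$$

and $I$ is always soft if $hw^2\le c_0$. For a soft window with $wT\le1$ and $Ew^2\le c_0$, Lemma 2 with $b=c_0/w$ gives

$$P(S_I>2C_0z/w)\le e^{-z^2/(100wT)}+13w^3e_I\qquad(z\ge2C_0).\tag{2.10}$$

## III. DYNAMICS

### A. The creep law

**Theorem.** There are absolute constants $c,C,K>0$ with the following property. Suppose that

$$L_c\ge K^2,\qquad 0<T\le\frac{T^*}{K\ln L_c},\qquad 0<E\le L_c^{-K},\tag{3.1}$$

and let $B$ be given by (1.2). Then, for almost every disorder realization and all sufficiently large $N$,

$$E\,e^{-CB/T}\le v\le E\,e^{-cB/T}.\tag{3.2}$$

The three entries in $B$ have a simple interpretation, which is not used in the proof. A stretch of $w\sim1/B$ sites is rigid at energy $B$. It pins with that energy with probability about $e^{-B^2/(h^2w)}=e^{-(B/T^*)^3}$. The barrier tail is thus cubic rather than Gaussian, as for velocity differences in forced Burgers turbulence [14].

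- Adding resistances in series means maximizing $B/T-(B/T^*)^3$. This gives the first entry.
- Barriers rarer than one per $1/E$ sites give way under the accumulated stress. This gives the second.
- The constraint $B\le hw$ gives the third, $T^*L_c^{1/4}=\sqrt h$.

For large $K$, the assumptions (3.1) imply

$$K\ln L_c\le(B/T^*)^3\le\min\{B/T,\ \ln(1/E)\},\qquad \ln(1/T)\le 2B/T .\tag{3.3}$$

In this section $R$ denotes any quantity bounded by $e^{CB/T}$. By (3.3), this includes fixed powers of $L_c$ and $1/T$. We prove the lower bound in (3.2) here and the upper bound in Sec. IV.

### B. Windows adapted to the disorder

Let $w_0=\lfloor1/B\rfloor\le L_c$. Starting at site 1, cut the ring into consecutive windows $I_m$. Each is the longest soft window of length $w_m\le w_0$ that does not pass site $N$. Single sites are soft, so this is possible.

Call a window *exceptional* if it is the last one, or if $1/w_m>C_1T^*(\ln1/E)^{1/3}$, where $C_1\ge 2$ is a large constant. Call the other windows *regular*. We claim that, almost surely for large $N$ and for any fixed $k$,

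$$\#\{\text{exceptional windows}\}\le E^4N,\qquad \sum_{m\ \rm regular}e^{k/(w_mT)}\le RN .\tag{3.4}$$

A window of length $w<w_0$, other than the last, begins a non-soft interval of $w+1$ sites. By (2.9) and the law of large numbers, there are at most $CNw^4e^{-c/(h^2w^3)}$ such windows. There are none if $h(w+1)^2\le c_0$. Summing over $w$ proves the first claim for $C_1$ large.

For the second claim, windows of length $w_0$ contribute at most $Ne^{2kB/T}$. If the minimum in (1.2) is attained at the second or third entry, all regular windows have $1/w\le CB$. If it is attained at the first entry, we use

$$\frac{k}{wT}-\frac{c}{h^2w^3}\le \frac{Ch}{T^{3/2}}=\frac{CB}{T}.$$

This proves (3.4).

Next we discard rare thermal events. Let $z_m$ be the smallest $z\ge2C_0$ for which the first term in (2.10) is no larger than the second. Put $\mathcal B_m=\{S_{I_m}>2C_0z_m/w_m\}$. Below this threshold the tail (2.10) is at most twice its Gaussian term. Therefore, for fixed $k$,

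$$P(\mathcal B_m)\le26w_m^3e_{I_m},\qquad \langle\mathbf 1_{\mathcal B_m^c}\,e^{kS_{I_m}/T}\rangle\le e^{C_k/(w_mT)} .\tag{3.5}$$

### C. Moving a kink

**Lemma 3.** For $1\le r\le60/E$,

$$[P(D_{x,x+r}>T)]\le rE^3+R\,(r^2Ev)^{2/3}.\tag{3.6}$$

*Proof.* Let $I_m,\dots,I_n$ be the windows meeting $(x,x+r]$, together with one more window on each side. Then $n-m\le 2r$. Each window is involved for at most $4L_cr$ values of $x$.

Let $\mathcal A$ be the event that all these windows are regular and none of their events $\mathcal B_l$ occurs. By (3.4), (3.5) and $[e_x]=Ev$,

$$[P(\mathcal A^c)]\le rE^3+RrEv .$$

For $s=l+t\in[m,n]$, with $l$ an integer and $0\le t\le1$, define

$$\psi(s)=2\pi\big(\rho_{I_m}-(1-t)\rho_{I_l}-t\rho_{I_{l+1}}\big).$$

This path creates a kink–antikink pair and moves one of them to the right. It starts at $0$ and ends above $2\pi\mathbf 1_{(x,x+r]}$. Write $\Delta_s,D_s$ for $\Delta_{\psi(s)},D_{\psi(s)}$. Lemma 1(b) gives $D_{x,x+r}\le D_n$.

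Put $Y_s=p(\varphi+\psi(s))/p(\varphi)$. By (2.3), $e^{-D_s/2T}=e^{\Delta_s/2T}Y_s^{1/2}$. Integrating the derivative of $e^{-D_s/2T}$ and using Cauchy–Schwarz,

$$(1-e^{-D_n/2T})^2\le\frac{AQ}{4T^2},\qquad A=\int_m^ne^{\Delta_s/T}ds,\qquad Q=\int_m^nY_s\dot D_s^2\,ds .\tag{3.7}$$

*Bound on $Q$.* We have $\dot D_s=\dot\psi\cdot j(\varphi+\psi(s))$. A change of variables gives

$$\langle Y_s\dot D_s^2\rangle=\langle(\dot\psi\cdot j)^2\rangle\le Cw_0(e_{I_l}+e_{I_{l+1}}).$$

Hence $[\langle Q\rangle]\le RrEv$.

*Bound on $A$.* Outside $I_m\cup I_l\cup I_{l+1}$, the shift $\psi=\psi(s)$ is a locally constant multiple of $2\pi$. In $4\Delta_\psi+\Delta_{-4\psi}$ the elastic cross terms and the field terms cancel. So (2.5) gives

$$4\Delta_\psi\le-\Delta_{-4\psi}+C\sum_{k\in\{m,l,l+1\}}\big(w_k^{-1}+S_{I_k}\big).$$

Since $-4\psi\le0$, Lemma 1(c) applies to the first term. Hölder's inequality and (3.5) then yield

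$$\langle\mathbf 1_{\mathcal A}\,e^{2\Delta_s/T}\rangle\le\sum_{k\in\{m,l,l+1\}}e^{C/(w_kT)} .$$

With (3.4) it follows that $[\langle\mathbf 1_{\mathcal A}A^2\rangle]\le Rr^2$.

By (3.7), $D_n>T$ forces $AQ>T^2/2$. Thus, for any $\Lambda>0$, either $A>\Lambda$ or $Q>T^2/2\Lambda$. Markov's inequality gives

$$[P(D_n>T)]\le rE^3+RrEv+Rr^2/\Lambda^2+R\Lambda rEv .$$

Choose $\Lambda=(r/Ev)^{1/3}$ and note that $rEv\le(r^2Ev)^{2/3}$. ∎

### D. Lower bound on the velocity

Take $\ell=2^n$ with $30\le E\ell<60$. For $0\le k\le n$ put

$$r_k=\ell/2^k,\qquad \theta_k=7+k,\qquad G_k=2^k\big[\langle(J_{x,x+r_k}-\theta_k)_+\rangle\big].$$

The strain differences sum to zero around the ring, so

$$E\ell=[\langle J_{x,x+\ell}\rangle]\le7+G_0 .\tag{3.8}$$

The quantity $J$ is additive over adjacent intervals, and

$$(J+J'-\theta_k)_+\le(J-\theta_{k+1})_++(J'-\theta_{k+1})_++(k+9)\mathbf 1(J+J'>\theta_k).$$

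The second relation in (2.4) gives $P(J_{xy}>\theta_k,\ D_{xy}\le T)\le4^{-k}$. Together with Lemma 3, this yields

$$G_k\le G_{k+1}+(k+9)2^k\Big\{4^{-k}+r_kE^3+2^{-4k/3}R(\ell^2Ev)^{2/3}\Big\}.$$

Summing over $k$,

$$G_0\le G_n+21+R(\ell^2Ev)^{2/3}.\tag{3.9}$$

It remains to bound $G_n$, which involves a single site. Let $X=J_{x-1,x}$ and $g(X)=\min(1,e^{X-\theta_n})$. Using $j_x\ge0$, integration by parts and $0\le g'\le g$,

$$v\ge\langle gj_x\rangle=\big\langle g\,(X-h\sin(\varphi_x-\alpha_x))-2Tg'\big\rangle\ge\langle g\,(X-3)\rangle\ge\langle(X-\theta_n)_+\rangle-e^{2-\theta_n}.$$

Hence $G_n\le\ell v+1$. Equations (3.8) and (3.9) now give

$$1\le60\,v/E+R\,(v/E)^{2/3}.$$

This is the lower bound in (3.2).

## IV. RARE BARRIERS

For the upper bound we show that rare stretches block the current. The difficulty is that such a stretch pins only if its wave number matches the local strain, and in the driven state that strain is unknown. We therefore use a block containing a barrier for every wave number.

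### A. Traps

We choose a large integer $M$, then a small $\epsilon>0$, and finally a large $K$. Constants $c,C$ do not depend on these choices. Set

$$w=\Big\lceil\frac1{M^2\epsilon B}\Big\rceil,\qquad W=M^2w,\qquad \beta=\frac1W,\qquad b=M\beta=\frac1{Mw},\qquad \Gamma=\Big(\frac{\beta}{T^*}\Big)^3 .$$

Then $\epsilon B/2\le\beta\le\epsilon B$. From (1.2) and (3.3),

$$\tfrac18\epsilon^3K\ln L_c\le\Gamma\le\epsilon^2\min\{\beta/T,\ \ln(1/E)\}.\tag{4.1}$$

In particular, for large $K$ we have $W\le L_c$ and $WT\le1$, and $\Gamma$ exceeds any prescribed multiple of $\ln L_c$.

To a site $k$ we attach the three windows

$$I_-=(k-W,k],\qquad I_0=(k,k+w],\qquad I_+=(k+w,k+w+W].$$

We call $k$ a *trap for the wave number* $\kappa$ if $I_\pm$ are soft, $b_{I_0}\le C_2b$, and

$$Z_\kappa=\sum_{x\in I_0}\xi_xe^{i\kappa(x-k)}\quad\text{satisfies}\quad|Z_\kappa|\ge b .$$

To estimate the probability of a trap, put $\Lambda=b^2/(h^2w)=M^4\Gamma$. The ratio $w/\Lambda\ge(M^3\epsilon^2)^{-2}$ is large. Split $I_0$ into $\lceil\Lambda\rceil$ nearly equal groups. By the central limit theorem, each group contributes at least $b/\Lambda=h\sqrt{w/\Lambda}$ to $\mathrm{Re}\,Z_\kappa$ with probability at least $c$. Hence $\mathbb P(|Z_\kappa|\ge b)\ge e^{-C\Lambda}$.

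By (2.6), $\mathbb P(b_{I_0}>C_2b)$ is less than half of this for a suitable absolute $C_2$. The windows $I_\pm$ are independent of $I_0$ and are soft with high probability. So a trap has probability at least $e^{-C\Lambda}$.

We use the wave numbers $\kappa\in2\pi\beta\mathbb Z$, which form $W$ classes modulo $2\pi$. There is an integer $r$, with $W\le r\le e^{CM^4\Gamma}$, such that with probability at least $0.95$ the interval $(0,r]$ contains a trap $k(\kappa)$ for every $\kappa$. Put $L=Wr^2$. By (4.1),

$$\ln L\le CM^4\epsilon^2\min\{\beta/T,\ \ln(1/E)\}.\tag{4.2}$$

Tile $(-2L,-L]$ and $(L,2L]$ by windows of length $W$, and let $\nu$ be the fraction of these that are not soft. By (2.9), the disorder mean of $\nu$ is at most $\beta/50$.

Call the centre $0$ *good* if all the traps exist and $\nu\le\beta$. Define the same notions at other centres by translation. Almost surely for large $N$, at least 90% of the centres are good and $[\nu]\le\beta$.

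### B. Typical configurations

For any centre, good or not, let $\mathcal E$ be the event that the following four conditions hold.

1. $S_I\le C\beta$ for all soft windows of length $W$ in $[-2L,2L]$.
2. $S'_{I_0}\le C_0C_2bM^{-1/2}$ for all traps in $(0,r]$.
3. $\Delta_\psi\ge-\beta$ for the following downward shifts $\psi=-\tau(\rho_I-\rho_{I'})$:
   - $\tau=2\pi$, with $I$ to the left of $I'$ any disjoint windows of length $W$ in $[-2L,2L]$;
   - $(\tau,I,I')=(1/M,I_-,I_0)$, $(1/M,I_0,I_+)$ and $(\pi,I_-,I_+)$, for all $k\in(0,r]$.
4. $J_{xy}\ge-7$ for $-2L\le x<y\le2L$.

The failure probabilities are bounded, in this order, by (2.10), by Lemma 2 with $z=M^{-1/2}$, by Lemma 1(c), and by (2.4). Summing them gives, for an absolute $c_1\le1$,

$$[P(\mathcal E^c)]\le CL^2e^{-c_1\beta/T}+CLW^4Ev .$$

Suppose, for contradiction, that

$$v\ge Ee^{-c_1\beta/2T}.\tag{4.3}$$

For small $\epsilon$, Eq. (4.2) then gives $[P(\mathcal E^c)]+e^{-1/T}\le L^{-4}v/E$. By Cauchy–Schwarz and $[e_x]=Ev$, atypical configurations carry little current: for every offset $k$,

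$$[\langle\mathbf 1_{\mathcal E^c}\,j_k\rangle]\le v/L^2 .\tag{4.4}$$

For the shifts in condition 3,

$$\Delta_\psi=\tau(\sigma_{I'}-\sigma_I)+\frac{\tau^2}{2}\Big(\frac1{|I|}+\frac1{|I'|}\Big)+\delta U+E\sum_x|\psi_x|.\tag{4.5}$$

Here $\delta U$ is the change of pinning energy, and the last term is at most $\beta$.

Consider the shifts with $\tau=2\pi$. A window that is not soft still has $S_I\le hW\le1$. So (2.5) shows that, on $\mathcal E$,

$$\sigma_{I'}-\sigma_I\ge-C\beta-C\,\#\{\text{non-soft windows among }I,I'\}.\tag{4.6}$$

### C. The current flows at nearly uniform strain

Let $\sigma_-$ and $\sigma_+$ be the mean strains of $(-2L,-L]$ and $(L,2L]$, and put

$$X=\sigma_+-\sigma_-=(\varphi_{2L}+\varphi_{-2L}-\varphi_L-\varphi_{-L})/L .$$

Write $X_x$ for the same quantity centred at $x$. Its kernel is symmetric, so $X_x=\partial_xG$ for $G=\frac12\sum_x\varphi_xX_x$, which is a function on $\Omega$. Lemma 1(a) gives $[\langle j_0X\rangle]=0$.

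Averaging (4.6) over the two tilings gives $X\ge-C(\beta+\nu)$ on $\mathcal E$. Also $X+3EL$ is an average of the $J_{xy}$. Hence (2.4) and Jensen's inequality give $\langle(-X-8)_+^2\rangle\le e^{-1/T}$. Using $j\ge0$, Eq. (4.4) and Cauchy–Schwarz, we find

$$[\langle j_0\,(X)_+\rangle]=[\langle j_0\,(-X)_+\rangle]\le C(\beta+[\nu])v+9v/L^2\le C\beta v .$$

So, for an absolute constant $C_3$,

$$[\langle j_0\,\mathbf 1(X>C_3\beta)\rangle]\le v/10 .\tag{4.7}$$

### D. A matched trap blocks the current

Fix a good centre. Let $\Xi(X)$ equal $1$ for $X\le C_3\beta$, equal $0$ for $X\ge(C_3+1)\beta$, and be linear in between. Define

$$\chi_\kappa=\Xi(X)\,\Big(1-\frac{|\sigma_--\kappa|}{2\pi\beta}\Big)_+ ,\qquad\text{so that}\quad\sum_\kappa\chi_\kappa=\Xi .$$

**Lemma 4.** On $\mathcal E\cap\{\chi_\kappa>0\}$, the trap $k=k(\kappa)$ satisfies

$$\mathrm{Re}(e^{i\varphi_k}Z_\kappa)>-b/2,\qquad|\varphi_k-\varphi_0-\kappa k|\le8r .$$

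*Proof.* Averaging (4.6) over one tiling at a time gives $\sigma_--C\beta\le\sigma_{I_\pm}\le\sigma_++C\beta$. Since $\chi_\kappa>0$, this means $|\sigma_{I_\pm}-\kappa|\le C\beta$.

Next apply (4.5) to the two shifts with $\tau=1/M$. For them $|\delta U|\le C\tau b$, and $\beta/\tau=\tau/w=b$. It follows that $|\sigma_{I_0}-\kappa|\le Cb$, and so $w|\sigma_{I_0}-\kappa|\le C/M$. By (2.5) and condition 2,

$$\Big|\sum_{I_0}\xi_xe^{i\varphi_x}-e^{i\varphi_k}Z_\kappa\Big|\le CbM^{-1/2}.$$

The shift with $\tau=\pi$ reverses the sign of the pinning energy of $I_0$. All its other contributions to (4.5) are $O(\beta)=O(b/M)$. Thus

$$-\beta\le\Delta_\psi\le2\,\mathrm{Re}(e^{i\varphi_k}Z_\kappa)+CbM^{-1/2},$$

which proves the first claim for large $M$.

Averaging condition 4 gives $\sigma_--7-3EL\le\eta_x\le\sigma_++7+3EL$ for $0\le x<r$. Hence $|\eta_x-\kappa|\le8$, which proves the second claim. ∎

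The arc $\{\theta:\mathrm{Re}(e^{i\theta}Z_\kappa)\le-b/2\}$ has length at least $2\pi/3$. We can therefore choose a function $\Phi_\kappa$ with $0\le\Phi_\kappa'\le3$, with $\Phi_\kappa'$ supported on this arc, and with

$$\Phi_\kappa(\theta+2\pi)=\Phi_\kappa(\theta)+2\pi,\qquad|\Phi_\kappa(\theta)-\theta|\le2\pi .$$

Let $\mathrm{cl}$ denote truncation to $[-20r,20r]$. Consider the bounded Lipschitz function on $\Omega$

$$G=\sum_\kappa\chi_\kappa\;\mathrm{cl}\big(\Phi_\kappa(\varphi_{k(\kappa)})-\varphi_0-\kappa\,k(\kappa)\big).$$

We evaluate the identity $\langle j\cdot\nabla G\rangle=0$.

At most two of the $\chi_\kappa$ are nonzero at any point. They depend only on the sites $\pm L,\pm2L$, with derivatives at most $CW/L$. Since $\langle|j_x|\rangle=v$, the terms in which $\chi_\kappa$ is differentiated are at most $CrWv/L=Cv/r$ in total.

On $\mathcal E$, Lemma 4 shows that $\Phi_\kappa'=0$ and that the truncation is inactive whenever $\chi_\kappa>0$. The remaining terms therefore equal $-\Xi j_0$ on $\mathcal E$. Off $\mathcal E$ they are at most $3\sum_{k=1}^rj_k$. Consequently, at every good centre,

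$$\langle\Xi\,j_0\rangle\le\Big\langle\mathbf 1_{\mathcal E^c}\Big(j_0+3\sum_{k=1}^rj_k\Big)\Big\rangle+\frac{Cv}{r}.$$

Sum this over the good centres and divide by $N$. By (4.7), the left side is at least $0.9v-0.1v$. By (4.4), the right side is at most $(1+3r)v/L^2+Cv/r$, which is smaller. This contradicts (4.3). Hence $v<Ee^{-c_1\epsilon B/4T}$, and the Theorem is proved. ∎

### E. Conclusions

In the range (3.1), a long weakly pinned CDW has three regimes.

| Regime | Conditions | Order of $\ln(E/v)$ |
|---|---|---|
| Nonlinear creep | $\ln(1/E)\le\min\{(T^*/T)^{3/2},L_c^{3/4}\}$ | $(T^*/T)(\ln1/E)^{1/3}$ |
| Ohmic, super-Arrhenius | $T\ge h$, $\ \ln(1/E)\ge(T^*/T)^{3/2}$ | $(T^*/T)^{3/2}$ |
| Ohmic, Arrhenius | $T\le h$, $\ \ln(1/E)\ge L_c^{3/4}$ | $L_c^{1/4}\,T^*/T$ |

Ohm's law survives in the infinite chain, in the sense that $v/E$ stays between two positive constants as $E\to0$.

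No choice of $c_B$ makes Eq. (1.1) correct for weak pinning. To see this, take $T=h$ and lower $E$ from $L_c^{-K}$ to zero. Throughout this range $EL_c\ll T$, so (1.1) predicts an essentially constant mobility. By the Theorem, $\ln(E/v)$ instead grows by a factor of order $L_c^{1/4}/(\ln L_c)^{1/3}$. This does not conflict with the simulations of Ref. [2]. They were run at $h=1$, where the largest barrier $\sqrt h$ coincides with $T^*$.

We have not determined the constants in (3.2), or shown that $v$ converges as $N\to\infty$. The conditions (3.1) also exclude fields near the depinning threshold and the strict white-noise limit $L_c\to\infty$ at fixed $T/T^*$.

## References

[1] T. Nattermann, Phys. Rev. Lett. **64**, 2454 (1990); G. Blatter *et al.*, Rev. Mod. Phys. **66**, 1125 (1994).

[2] A. Glatz, S. Kumar and M. S. Li, *Collective dynamics of one-dimensional charge density waves*, arXiv:cond-mat/0102149.

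[3] H. Fukuyama and P. A. Lee, Phys. Rev. B **17**, 535 (1978).

[4] A. D. Mirlin, D. G. Polyakov and V. M. Vinokur, *Transport of charge-density waves in the presence of disorder: Classical pinning vs quantum localization*, arXiv:cond-mat/0612663.

[5] P. Le Doussal and V. M. Vinokur, *Creep in one dimension and phenomenological theory of glass dynamics*, arXiv:cond-mat/9501131.

[6] M. M. Fogler, S. V. Malinin and T. Nattermann, Phys. Rev. Lett. **97**, 096601 (2006).

[7] T. Nattermann, T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **91**, 056603 (2003); S. V. Malinin, T. Nattermann and B. Rosenow, Phys. Rev. B **70**, 235120 (2004).

[8] T. D. Swinburne, *Collective transport in the discrete Frenkel-Kontorova model*, arXiv:1305.5374.

[9] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[10] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999).

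[11] V. I. Bogachev, N. V. Krylov, M. Röckner and S. V. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations* (AMS, 2015).

[12] L. Gross, Amer. J. Math. **97**, 1061 (1975).

[13] B. Maurey, Geom. Funct. Anal. **1**, 188 (1991).

[14] V. Gurarie and A. Migdal, Phys. Rev. E **54**, 4908 (1996).
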